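\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\bP{\mathbb P}
\def\bE{\mathbb E}
\def\sE{\mathcal E}
\def\sF{\mathcal F}
\def\sD{\mathcal D}
\def\1{\mathbf 1}
\def\eps{\varepsilon}
\def\wt{\widetilde}

\begin{document}

\title[Poisson representation on arbitrary open sets]{Poisson representation and almost everywhere boundary Harnack principle for all symmetric pure jump L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
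We prove that a symmetric L\'evy process on $\R^d$ has the Poisson representation property on every open set if and only if it has no Gaussian part. Equivalently, when a symmetric pure jump L\'evy process leaves an open set continuously, its exit point determines every invariant event. It follows that ratios of Green potentials converge, along almost every such path, to the Radon--Nikodym derivative of the corresponding harmonic measures, and that the continuous parts of the harmonic measures of disjoint open sets are mutually singular. Nothing is assumed about the open set, and only symmetry is assumed about the L\'evy measure. In particular, the Harnack inequality and the boundary Harnack principle may both fail.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $X$ be a non-constant symmetric L\'evy process on $\R^d$, $d\ge1$, with generator
\[
Lu(x)=\tfrac12\operatorname{tr}(\Sigma D^2u(x))+\tfrac12\int\big(u(x+z)+u(x-z)-2u(x)\big)\,\nu(dz).
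\]
Here $\Sigma$ is the Gaussian covariance and $\nu$ is a symmetric L\'evy measure. For an open set $D$, let $\tau=\tau_D:=\inf\{t\ge0:X_t\notin D\}$, and let
\[
\Omega_c:=\{0<\tau<\infty,\ X_\tau=X_{\tau-}\}
\]
be the event of continuous exit. A bounded measurable function $h$ on $\R^d$ is \emph{harmonic} in $D$ if $h(x)=\bE_x h(X_{\tau_U})$ whenever $U\Subset D$ is open and $x\in U$. When $\tau<\infty$ a.s., we say that $h$ has a \emph{Poisson representation} if, for some bounded Borel function $g$ on $\partial D$,
\begin{equation}\label{poisson}
h(x)=\bE_x[h(X_\tau);X_\tau\ne X_{\tau-}]+\bE_x[g(X_\tau);\Omega_c].
\end{equation}
That every bounded harmonic function is of this form means that the Martin boundary, as seen by harmonic measure, is no larger than the Euclidean boundary. Identifications of this kind, and the Fatou theorems that come with them, are among the main uses of the boundary Harnack principle (BHP).

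We show that \eqref{poisson} holds on all open sets exactly when $\Sigma=0$. The measure $\nu$ may be singular, atomic, anisotropic or lacunary, and no scaling is required.

For Brownian motion, the BHP in Lipschitz domains is due to Ancona, Dahlberg and Wu \cite{An,Da,Wu}. In general domains \eqref{poisson} fails, since a path can approach a slit from either side. The domains in which it holds were characterized by Bishop \cite{Bi} and by Mountford and Port \cite{MP}. Tsirelson \cite{Ts} proved that boundary points with three sides are negligible (see also \cite{BEKSY}), and the two-sided part of the boundary was shown to be rectifiable in \cite{AMTV}.

For the fractional Laplacian, the BHP was obtained in Lipschitz domains by Bogdan \cite{Bo}, and on all open sets, together with the Martin representation, in \cite{BKK1}. Wider classes of jump processes on arbitrary open sets were treated in \cite{BKK2}, and their Martin boundary was identified in \cite{JK}. Cao and Chen \cite{CC} proved a uniform BHP for Hunt processes on metric spaces without duality, and named the Martin boundary and Fatou theorems among its motivations. Their paper is our starting point. For more recent results in restricted classes of domains, see \cite{CW,GR}. On the real line, Millar \cite{M2} studied the time reversed form of our question, the zero-one law at the last exit from a single point.

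The results for jump processes on arbitrary open sets in \cite{BKK1,BKK2,JK,CC} all use comparability of the jump measures at nearby points, such as condition {\bf (Jc)} of \cite{CC}. Without it the BHP can fail even in smooth domains \cite{KS}, and so can the interior Harnack inequality \cite{BC}. As far as we know, it has been open whether the description of the boundary survives this failure.

We now state the results. Let $(\sF_t)$ be the augmented filtration of $X$ and $\theta_t$ the shift operators. Let $\sD:=\{u\in L^1(\R^d):Lu\in L^1(\R^d)\}$, with $Lu$ taken in the sense of distributions. This is the domain of the generator on $L^1$.

\begin{definition}
A bounded $\sF_\tau$-measurable random variable $Y$ is \emph{invariant} for $D$ if $Y\circ\theta_t=Y$ holds $\bP_x$-a.s.\ on $\{t<\tau\}$, for all $t>0$ and $x\in D$.
\end{definition}

\begin{theorem}\label{main}
For a symmetric L\'evy process the following are equivalent.
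\begin{enumerate}
\item[(a)] $\Sigma=0$.
\item[(b)] For every open set $D$ and every invariant $Y$, there is a bounded Borel function $g$ on $\partial D$ such that $Y=g(X_\tau)$ holds $\bP_x$-a.s.\ on $\Omega_c$, for a.e.\ $x\in D$.
\item[(c)] For every open set $D$ with $\tau_D<\infty$ a.s., every bounded harmonic function in $D$ has a representation \eqref{poisson}, valid for a.e.\ $x\in D$.
\item[(d)] Every compactly supported $u\in\sD$ satisfies the Gauss--Green formula
\begin{equation}\label{GG}
-\int_{\{u>0\}}Lu\,dx=\iint_{\{u(x)>0\ge u(x+z)\}}\big(u(x)-u(x+z)\big)\,\nu(dz)\,dx .
\end{equation}
\end{enumerate}
If $X_t$ has a density for every $t>0$, then ``a.e.\ $x$'' may be replaced by ``every $x$''.
\end{theorem}

Taking for $Y$ the limit of a bounded harmonic function along the path turns (b) into a Fatou theorem. Statement (d) says that all the flux out of $\{u>0\}$ is carried by jumps. For the Laplacian, by contrast, all of it is a surface term.

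For $0\le f\in L^1(D)$, put $\bP_f:=\int_D f(x)\bP_x\,dx$ and
\[
G_Df(x):=\bE_x\int_0^\tau f(X_t)\,dt,\qquad \omega^D_f:=\bP_f(X_\tau\in\cdot\,;\Omega_c).
\]
If $f$ vanishes in a ball $B$, then $G_Df$ has the mean value property in $D\cap B$ and vanishes on $B\setminus D$. So the next result is a BHP at almost every boundary point.

\begin{corollary}\label{ratio}
Let $\Sigma=0$, let $D$ be a bounded open set, and let $0\le f_1,f_2\in L^1(D)$. Then, $\bP_{f_2}$-a.s.\ on $\Omega_c$,
\[
\operatorname*{ess\,lim}_{t\uparrow\tau}\frac{G_Df_1(X_t)}{G_Df_2(X_t)}=\frac{d\omega^D_{f_1}}{d\omega^D_{f_2}}(X_\tau).
\]
The limit disregards a Lebesgue null set of times, and the derivative is the density of the absolutely continuous part.
\end{corollary}

\begin{corollary}\label{twophase}
Let $\Sigma=0$, let $D_1,D_2$ be disjoint open sets, and let $0\le f_i\in L^1(D_i)$. Then $\omega^{D_1}_{f_1}$ and $\omega^{D_2}_{f_2}$ are mutually singular.
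\end{corollary}

\begin{remark}
These are almost everywhere statements, and they do not contain the uniform BHP of \cite{CC}, which is false in this generality. The proof uses symmetry and translation invariance. We do not settle the non-symmetric case.
\end{remark}

The main implication is (a)$\Rightarrow$(d). The difficulty is that a pure jump process can look Brownian at every small scale, with a covariance that changes from scale to scale. An interface could then try to stay parallel to the jumps that matter at each scale. We exclude this by an inequality whose constant depends on neither $\nu$ nor $d$, Proposition \ref{key}.

Several ingredients have classical sources. Lemma \ref{ACF} is a product estimate of Alt--Caffarelli--Friedman type \cite{ACF} (see \cite{TVZ} for a non-local one), and it is proved by the reversal argument of fluctuation theory \cite[Chapter XII]{Fe}. The Bochner identity and the reverse Poincar\'e inequality are jump versions of those in \cite{BGL}. The decomposition in Lemma \ref{calc}(iii) is partial balayage and goes back to \cite{BS}. Its use as a dimension-free substitute for the Calder\'on--Zygmund decomposition is due to Ouyang, Spector and Stockdale \cite{OSS}.

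Section \ref{S2} derives (b) from (d) and collects some facts about $\sD$. Section \ref{S3} proves (d) and completes the proofs of the results above. Examples are given in Section \ref{S4}.

\smallskip
\emph{Notation.} $P_t$ and $P^D_t$ are the free and the killed semigroups, $|E|$ is Lebesgue measure, and $[s]_c:=(-c)\vee s\wedge c$. The norm $\|\cdot\|_1$ is also used for the total variation of a measure. We write
\[
\nabla_zu(x):=u(x+z)-u(x),\qquad \|\nabla u\|^2:=\int(\nabla_zu)^2\nu(dz),\qquad \nu*u(x):=\int u(x+z)\,\nu(dz).
\]
The measure $J(dx,dy):=dx\,\nu(dy-x)$ is symmetric. We call pairs $(x,y)$ \emph{edges}, and on an edge we write $\Delta u:=u(y)-u(x)$. Put $\sE(u,v):=\frac12\iint\Delta u\,\Delta v\,dJ$ and $\sE(u):=\sE(u,u)$. Finally,
\begin{gather*}
c_u(x,y):=|\Delta u|\1_{\{u(x)u(y)\le0\}},\qquad T_u(x):=\int|u(x+z)|\1_{\{u(x)u(x+z)\le0\}}\nu(dz),\\
N_ru:=\int\Big(\frac{(\nabla_zu)^2}{r}\wedge|\nabla_zu|\Big)\nu(dz).
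\end{gather*}
Note that $\iint c_u\,dJ=2\|T_u\|_1$.

\section{\bf Implications of the Gauss--Green formula}\label{S2}

Let $\tau_n$ be the exit time from $\{x\in D:|x|<n,\ \operatorname{dist}(x,D^c)>1/n\}$. The process and its filtration are quasi-left-continuous. Hence $\tau_n\uparrow\tau$ a.s., $\sF_\tau=\bigvee_n\sF_{\tau_n}$, and $\Omega_c=\{\tau_n<\tau<\infty\text{ for all }n\}$ a.s.

\begin{lemma}\label{iso}
Let $Y$ be invariant, $\beta\ge0$ and $h(x):=\bE_x[e^{-\beta\tau}Y;\Omega_c]$. If $|h|\le c$ a.e.\ on $D$, then $|Y|\le c$ holds $\bP_x$-a.s.\ on $\Omega_c$, for a.e.\ $x\in D$.
\end{lemma}

\begin{proof}
The martingale $\bE_x[e^{-\beta\tau}Y\1_{\Omega_c}|\sF_t]$ equals $e^{-\beta t}h(X_t)$ on $\{t<\tau\}$. Lebesgue measure is invariant, so for a.e.\ $x$ this is bounded by $ce^{-\beta t}$ for all rational $t<\tau$. By right continuity the bound holds for all $t<\tau$. Evaluate at $\tau_n$ and let $n\to\infty$.
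\end{proof}

For $u\in\sD$, let $\ell(u)$ be the left side of \eqref{GG} minus the right side.

\begin{lemma}\label{flux}
Suppose that $u\in\sD$ vanishes off an open set $D$, and that $t^{-1}(P^D_tu-u)\to Lu$ in $L^1(D)$ as $t\to0$. Then
\begin{equation}\label{creep}
\limsup_{t\to0}\frac1t\int u^+(x)\,\bP_x(\Omega_c,\ \tau\le t)\,dx\le\ell(u).
\end{equation}
In particular, $\ell(u)\ge0$ and $\|T_u\|_1\le\|Lu\|_1$ for every $u\in\sD$.
\end{lemma}

\begin{proof}
For Borel functions $\alpha,\beta\ge0$ vanishing off $D$,
\begin{equation}\label{onejump}
\liminf_{t\to0}\frac1t\int\alpha\,P^D_t\beta\,dx\ge\iint\alpha(x)\beta(y)\,dJ.
\end{equation}
Indeed, we may take $\alpha,\beta$ bounded, with compact supports at distance more than $2\eps$ from $D^c$. Keep only the paths that make exactly one jump larger than $\eps$ in $[0,t]$, and whose remaining displacement stays below $\eps$. Use the continuity of translations in $L^1$, and let $\eps\to0$.

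By the symmetry of $P^D_t$,
\[
\int u^+\,\bP_x(\tau\le t)\,dx=\int_{\{u>0\}}(u-P^D_tu)-\int_{\{u>0\}}P^D_tu^--\int_{D\cap\{u\le0\}}P^D_tu^+ .
\]
Put $\kappa:=\nu*\1_{D^c}$. After division by $t$, \eqref{onejump} shows that the upper limit is at most $\ell(u)+\int u^+\kappa$. Taking $D=\R^d$ and $\pm u$ gives the last assertion of the lemma, and so $\int u^+\kappa<\infty$ for any $D$ as in the statement. By the L\'evy system formula, exits by a jump contribute $t^{-1}\int_0^t\!\int\kappa P^D_su^+\,dx\,ds$. The lower limit of this is at least $\int u^+\kappa$, and \eqref{creep} follows.
\end{proof}

\begin{proposition}\label{db}
In Theorem \ref{main}, {\rm(d)} implies {\rm(b)}.
\end{proposition}

\begin{proof}
First let $D$ be bounded. Let $m$ be the law of $(X_\tau,Y)$ under $e^{-\tau}\1_{\Omega_c}\bP_{\1_D}$. For $f\in L^1(D)$, let $Sf\in L^1(m)$ be the density of the law of $(X_\tau,Y)$ under the signed measure $e^{-\tau}\1_{\Omega_c}\bP_f$. The adjoint
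\[
S^*\varphi(x)=\bE_x[e^{-\tau}\varphi(X_\tau,Y);\Omega_c]
\]
is an isometry of $L^\infty(m)$ into $L^\infty(D)$ by Lemma \ref{iso}. So $S$ is onto, by the closed range theorem. Let $g(\xi)$ be the conditional expectation of $y$ given $\xi$ under $m(d\xi,dy)$. Put $Z(\xi,y):=y-g(\xi)$ and choose $f$ with $Sf=Z$. We must show that $Z=0$.

Let $u:=\int_0^\infty e^{-t}P^D_tf\,dt$, and let $\varphi\in C_c^\infty$. By the choice of $Z$, we have $\bE_f[e^{-\tau}\varphi(X_\tau);\Omega_c]=0$. Dynkin's formula, symmetry and the L\'evy system formula therefore give
\[
\int u\,(1-L)\varphi=\int f\varphi-\bE_f[e^{-\tau}\varphi(X_\tau)]=\int f\varphi-\int_{D^c}\varphi\;\nu*u ,
\]
where $\int_{D^c}\nu*|u|\le\|f\|_1$. Thus $u\in\sD$ and $Lu=u-f$ on $D$, so Lemma \ref{flux} applies to $\pm u$. With $h:=S^*Z$,
\begin{align*}
\int Z^2dm=\int fh&=\lim_{t\to0}\frac1t\int(u-e^{-t}P^D_tu)\,h=\lim_{t\to0}\frac1t\int u\,(h-e^{-t}P^D_th)\\
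&\le\|Z\|_\infty\limsup_{t\to0}\frac1t\int|u|\,\bP_x(\Omega_c,\tau\le t)\,dx\le\|Z\|_\infty\big(\ell(u)+\ell(-u)\big)=0.
\end{align*}

For general $D$, the variable $Y\1_{\{\tau_D<\tau_{B(0,n)}\}}$ is invariant for $D\cap B(0,n)$. The bounded case yields functions $g_n$ with $|g_n|\le\|Y\|_\infty$, and we take $g:=\limsup g_n$.
\end{proof}

Write $\sD_b:=\sD\cap L^\infty$.

\begin{lemma}\label{calc}
Let $\Sigma=0$.
\begin{enumerate}
\item[(i)] If $u\in\sD_b$, then $\sE(u)\le\|u\|_\infty\|Lu\|_1$. If $u\in\sD_b^n$, $\Theta\in C^2(\R^n)$ and $\Theta(0)=0$, then $\Theta(u)\in\sD_b$ and
\[
L\Theta(u)=\Theta'(u)Lu+\int\big(\Theta(u+\nabla_zu)-\Theta(u)-\Theta'(u)\nabla_zu\big)\nu(dz).
\]
\item[(ii)] If $\ell(u)=0$ for all compactly supported $u\in\sD_b$, then {\rm(d)} holds.
\item[(iii)] For $0\le\mu\in L^1$ and $c>0$, there are $0\le w\in\sD$ and $0\le g\le c$ such that $(1-L)w=\mu-g$, $\|g\|_1\le\|\mu\|_1$, and $g=c$ on $\{w>0\}$.
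\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both statements hold for the mollifications of $u$. Fatou's lemma gives the energy bound. The mollifications then converge to $u$ in energy, so the formula passes to the limit in $L^1$.

(ii) Let $u\in\sD$, and let $\Theta$ be convex and Lipschitz with $\Theta(0)=0$. The function $P_t\Theta(u)-\Theta(u)$ has integral zero and is at least $\Theta'(u)(P_tu-u)$. This gives Kato's inequality
\begin{equation}\label{kato}
\|L\Theta(u)\|_1\le2\|\Theta'(u)Lu\|_1.
\end{equation}
Let $\Theta_n$ be odd and $C^2$, concave on $[0,\infty)$, the identity on $[0,n]$ and constant on $[2n,\infty)$. Put $u_n:=\Theta_n(u)$. By \eqref{kato}, $\|L(u-u_n)\|_1\le2\int_{\{|u|>n\}}|Lu|\to0$. For $j\ge2n$ we have $u_n=\Theta_n(u_j)$. Mollifying $u_j$ as in (i) shows that the singular part of the measure $Lu_n$ has mass at most $\|L(u-u_j)\|_1$. So $u_n\in\sD_b$. Formula \eqref{GG} for $u_n$ passes to the limit, by dominated convergence on the right side.

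(iii) The map $w\mapsto(1+cn-L)^{-1}(\mu+c(nw-1)^+)$ is a strict contraction of $L^1_+$. Its fixed point $w_n$ solves $(1-L)w_n=\mu-g_n$ with $g_n:=c\,(nw_n\wedge1)$, and $\int g_n\le\int\mu$. For $v\in\sD$ we have $\int_{\{v>0\}}(1-L)v\ge\int v^+$. Taking $v=w_{n+1}-w_n$ shows that $w_n$ decreases. Let $w:=\lim w_n$, and let $g$ be a weak$^*$ limit point of $g_n$.
\end{proof}

\section{\bf The Gauss--Green formula}\label{S3}

In the first two subsections $\Sigma=0$. We first prove an inequality for functions whose zero level is rarely crossed by a jump. We then show that, if $\ell(u)>0$, suitable truncations of $u$ violate it.

\subsection{\bf A cubic inequality}
All implicit constants in this subsection are absolute.

\begin{proposition}\label{key}
Let $v\in\sD_b$ with $|v|\le1$, let $q>0$, and let $G\in L^1$ with $|G|\le q$. If $\eps\ge\|Lv-G\|_1+\|T_v\|_1$, then
\[
\int_{\{v>0\}}G\,\big(3\|\nabla v\|^2+4vG\big)\,dx\ge-Cq\sqrt{\eps\,(\eps+\|G\|_1)}.
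\]
\end{proposition}

In Lemmas \ref{ACF}--\ref{surgery} the measure $\nu$ is \emph{finite}, with total mass $|\nu|$. Functions are bounded and Borel, and inequalities hold everywhere.

\begin{lemma}\label{ACF}
Suppose that $\alpha,\beta\ge0$, $\alpha\beta=0$, $(1-L)\alpha\le1$ and $(1-L)\beta\le1$. Then $P_s\alpha\cdot P_s\beta\le e^2s$ for $0<s\le1$.
\end{lemma}

\begin{proof}
Fix $x$. Put $\theta:=e^{-s}$, $S_n:=X_{ns}-X_0$ and $E:=\{\alpha>0\}-x$, and let
\[
r(E):=\sum_{n\ge0}\theta^n\,\bP(S_1,\dots,S_n\in E).
\]
Iterating $\alpha\le\1_{\{\alpha>0\}}(1-\theta+\theta P_s\alpha)$ gives $\theta P_s\alpha(x)\le(1-\theta)r(E)$. Likewise $\theta P_s\beta(x)\le(1-\theta)r(E^c)$.

With $\sigma:=\min\{n\ge1:S_n\notin E\}$, we have $r(E)=(1-\bE\theta^\sigma)/(1-\theta)$. Apply the stopping rule $\sigma$ repeatedly to the increments of $S$, which produces a renewal process. Suppose that $S_n-S_j\notin E$ for all $0\le j<n$. Taking for $j$ the last renewal time before $n$, we see that $n$ is a renewal time. By reversal of the increments, this event has probability $\bP(S_1,\dots,S_n\in E^c)$. Hence $r(E^c)\le(1-\bE\theta^\sigma)^{-1}$, and $\theta^2P_s\alpha(x)P_s\beta(x)\le1-\theta$.
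\end{proof}

Put $\Phi(s):=s^+-2s^-$ and $\Psi(s):=2s^+-s^-$. We call $R\in L^1$ \emph{balanced} if
\[
|R|\le1,\qquad L\Phi(R)\le6,\qquad L\Psi(R)\ge-6 .
\]
Then $-R$ is balanced too. We write $a:=R^+$ and $b:=R^-$. Thus $La\le2Lb+6$ and $Lb\le2La+6$, and so $La\ge-6$ and $Lb\ge-6$.

\begin{lemma}\label{lip}
If $R$ is balanced and $r>0$, then
\begin{equation}\label{pt}
\int(|\nabla_zR|-r)^+\nu(dz)\lesssim\frac1r,\qquad\int(|\nabla_zR|\wedge|R|)^2\nu(dz)\lesssim1,\qquad|R|\,(|La|+|Lb|)\lesssim1.
\end{equation}
\end{lemma}

\begin{proof}
Let $0<s\le1$ and $|l|\le1$. The functions $\alpha:=(\Psi(R)-\Psi(l))^+$ and $\beta:=(\Phi(R)-\Phi(l))^-$ are at most $3$, and $L\alpha,L\beta\ge-6$. By Lemma \ref{ACF}, $P_s\alpha\cdot P_s\beta\lesssim s$.

Take $l=R(x)$. Each of the numbers $P_s(R-l)^\pm(x)$ is at most $6s$ plus twice the other, so both are $\lesssim\sqrt s$. Next take $l=R(x)+r\le1$ with $r\ge12s$. Then $P_s\beta(x)\ge r-6s\ge r/2$, so $P_s\alpha(x)\lesssim s/r$. The last bound is trivial for $r<12s$, and the same applies to $-R$. Therefore
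\begin{equation}\label{sg}
P_s|R-R(x)|(x)\lesssim\sqrt s,\qquad P_s\big(|R-R(x)|-r\big)^+(x)\lesssim s/r .
\end{equation}
Letting $s\to0$ gives the first bound in \eqref{pt}. On $\{R>0\}$ that bound gives $0\le Lb\lesssim1/R$, and the third bound follows.

For the second bound, suppose that $\delta:=R(x)>0$. Let $g:=[R-\delta]_{\delta/2}$ and $m_s:=P_sg-g$. By \eqref{sg}, $|m_s|\lesssim\sqrt s$ everywhere. At points where $|R-\delta|\le\delta/4$, the increment $\Delta g$ differs from each of $\Delta\Phi(R)$ and $\frac12\Delta\Psi(R)$ by $O((|\Delta R|-\delta/4)^+)$. So $|m_s|\lesssim s/\delta$ at such points. Since $\bP_x(|R(X_s)-\delta|>\delta/4)\lesssim s/\delta^2$, we get $P_s(m_s^2)(x)\lesssim s^2/\delta^2$.

For any $f$, Jensen's inequality gives
\[
P_s(f^2)-(P_sf)^2=\int_0^sP_t\|\nabla P_{s-t}f\|^2\,dt\ge s\|\nabla P_sf\|^2 .
\]
With $s_j:=2^{-j}\delta^2$ we have $g=P_{\delta^2}g-\sum_{j\ge1}P_{s_j}m_{s_j}$. Hence $\|\nabla g\|(x)\lesssim1+\sum_j\sqrt{s_j}/\delta\lesssim1$.
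\end{proof}

\begin{lemma}\label{cacc}
Let $R$ be balanced, $e\in\R^d$ and $0<r\le1$. Let $\theta$ be a fixed Lipschitz function with $\1_{[1,2]}\le\theta\le\1_{[1/2,4]}$. For either choice of sign, put $\zeta(x):=\theta(\pm R(x+e)/r)$ and $Z:=\{R\le0,\ \zeta>0\}$. Then
\begin{align}
\iint_{\{R(x)\le0<R(y)\}}\zeta(x)^2|\Delta R|\,dJ&\lesssim|Z|/r,\label{F1}\\
\iint_{\{-r\le R(x)\le0\}}\zeta(x)^2(|\Delta b|\wedge r)^2\,dJ&\lesssim|Z|.\label{F2}
\end{align}
\end{lemma}

\begin{proof}
We have $\|\nabla\zeta\|^2\lesssim r^{-2}$. This follows from the second bound in \eqref{pt} where $|R(x+e)|\ge r/4$, and from the first bound elsewhere.

Let $g:=\1_{\{R\le0\}}(1+(b/r)\wedge2)$ and $\varphi:=\zeta^2g$. On $\{R\le0\}$ we have $Lb\ge\frac12\nu*a-3$. So the identity $\sE(b,\varphi)=-\int\varphi Lb$ gives
\begin{equation}\label{test}
\iint_{\{R(x)\le0<R(y)\}}\varphi(x)\big(b(x)+\tfrac12a(y)\big)dJ+\frac12\iint_{\{R(x),R(y)\le0\}}\Delta b\,\Delta\varphi\,dJ\le9|Z|.
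\end{equation}
Orient each edge in the second integral so that $\zeta(x)\ge\zeta(y)$. Only edges with $x\in Z$ contribute. Since $\Delta\varphi=\zeta(x)^2\Delta g+g(y)\Delta(\zeta^2)$,
\[
\Delta b\,\Delta\varphi\ge r\zeta(x)^2(\Delta g)^2-6\zeta(x)|\Delta b||\Delta\zeta|.
\]
If $b(x)\le r$, then $|\Delta b|\le r|\Delta g|+(|\Delta b|-r)^+$. So in all cases
\[
\Delta b\,\Delta\varphi\ge\tfrac r2\zeta(x)^2(\Delta g)^2-C\Big(r(\Delta\zeta)^2+(|\Delta b|-r)^++r^{-1}(|\Delta b|\wedge r)^2\1_{\{b(x)>r\}}\Big).
\]
By \eqref{pt}, the last bracket has integral $O(1/r)$ in $y$. Inserting this in \eqref{test} proves \eqref{F1}, and also the part of \eqref{F2} with $R(y)\le0$. The remaining part of \eqref{F2} follows from \eqref{F1}.
\end{proof}

\begin{lemma}\label{boch}
Let $R$ be balanced and $0<\eta\le1$. Let $\nu_0\le\nu$ be symmetric, and mark the objects built from $\nu_0$ with a subscript $0$. Put
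\[
K:=\|\nabla a\|_0^2+2L_0(a^2),\qquad F:=\1_{\{R>0\}}[LR]_6,\qquad \mathcal C:=\iint c_R\,dJ_0+\iint_{\{c_R>\eta\}}c_R\,dJ .
\]
Then $\|K\|_2^2\lesssim\|LR\|_1$, and $\int FK\ge-C\,\mathcal C'$, where $\mathcal C':=\mathcal C+\eta|\nu_0|\,\|LR\|_1$.
\end{lemma}

\begin{proof}
(i) \emph{The $L^2$ bound.} Write $\|\nabla a\|^2=s_*+\sum_{j\ge0}s_j$. Here $s_*$ comes from the jumps with $|\Delta a|\le a(x)$, and $s_j$ from the other jumps with $2^{-j-1}<|\Delta a|\le2^{-j}$. Each of these functions is $O(1)$ by \eqref{pt}. Also $\int s_*\lesssim\|La\|_1$ and
\[
\int s_j\le2\sE(a,a\wedge2^{1-j})\lesssim2^{-j}\|La\|_1 .
\]
Summing the $L^2$ norms gives $\int\|\nabla a\|^4\lesssim\|La\|_1\le2\|LR\|_1$. Now $L(a^2)=2aLa+\|\nabla a\|^2$ and $|aLa|\lesssim1\wedge|La|$. Moreover $\|L_0f\|_2\le\|Lf\|_2$ by Plancherel's theorem. The bound on $K$ follows.

(ii) \emph{The Bochner identity.} Integrate $L(\nabla_za)^2=2\nabla_za\,\nabla_zLa+\|\nabla\nabla_za\|^2$ against $a$, and use
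\[
(\nabla_za)^2-2\nabla_{-z}(a\nabla_za)=(\nabla_za)^2+2(\nabla_{-z}a)^2+2a(\nabla_za+\nabla_{-z}a).
\]
Since $K=3\|\nabla a\|_0^2+4aL_0a$, this yields
\[
B:=\iiint a(x)\,(\nabla_z\nabla_wa(x))^2\,\nu_0(dz)\nu(dw)\,dx=\int K\,La .
\]
Put $\sigma:=\1_{\{R\le0\}}\nu*a+\1_{\{R>0\}}\nu*b$. Balance gives $|La-F|\le2\sigma$. Hence
\[
B\le\int FK+8\int\sigma\big(\|\nabla a\|_0^2+a|L_0a|\big).
\]
As $B<\infty$, it suffices to prove
\begin{equation}\label{two}
\int\sigma\|\nabla a\|_0^2\le\tfrac18B+C\,\mathcal C',\qquad\int\sigma\,a|L_0a|\lesssim\mathcal C' .
\end{equation}

(iii) \emph{The first bound in \eqref{two}.} Multiply \eqref{F1}, with $e=z$ and the plus sign, by $r^2$. Sum over dyadic $r$ and integrate against $\nu_0(dz)$. We obtain
\begin{equation}\label{long}
\iiint_{\{R(x)\le0<R(x+w)\}}a(x+z)^2\,|\nabla_wR(x)|\,\nu_0(dz)\nu(dw)\,dx\lesssim\int_{\{R\le0\}}\nu_0*a\le\mathcal C .
\end{equation}
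This bounds the integral over $\{R\le0\}$. It remains to integrate $\beta t^2$ over the triples $(x,z,w)$ with $a(x)>0$ and $\beta:=b(x+w)>0$, where $t:=|\nabla_za(x)|$. Let $h:=a(x)+\beta=c_R(x,x+w)$. There are four cases.

\emph{Case 1: $t>32h$.} Then $a(x+z)=a(x)+t$. The triples with $a(x+z+w)\ge t/2$ are covered by \eqref{long}, used at the point $x+w$ with the jump $-w$. For the other triples $|\nabla_z\nabla_wa(x)|\ge t/2$, so
\[
\beta t^2\le t^3/32\le\tfrac18\,a(x+z)\,(\nabla_z\nabla_wa(x))^2 .
\]
The right side has integral $B/8$, by the substitution $(x,z)\mapsto(x+z,-z)$.

\emph{Case 2: $t\le32h$ and $h\le12\eta$.} The contribution is $\lesssim\eta^2|\nu_0|\,\|T_R\|_1\le\mathcal C'$.

\emph{Case 3: $t\le32h$, $h>12\eta$ and $\beta\le2a(x)$.} Here $t\lesssim a(x)$, so the integral of $t^2$ in $z$ is $O(1)$ by \eqref{pt}. The contribution is $\lesssim\mathcal C$.

\emph{Case 4: $t\le32h$, $h>12\eta$ and $\beta>2a(x)$.} Let $r$ be dyadic with $r<\beta\le2r$. Then $a(x)<r$, $t\lesssim r$ and $r>4\eta$. Apply \eqref{F2} to $-R$ with $e=w$. For fixed $w$ and $r$, the contribution is
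\[
\lesssim r\,\big|\{x:R(x)\ge0,\ r/2\le b(x+w)\le4r\}\big| .
\]
Summing over $r>4\eta$ and integrating in $w$ gives $O(\mathcal C)$.

(iv) \emph{The second bound in \eqref{two}.} The edges with $h\le12\eta$ contribute $O(\eta|\nu_0|\,\|T_R\|_1)$, since $|L_0a|\le|\nu_0|$. For the other edges, fix $w$. Take a Whitney tiling of the quadrant $\{s>0>s'\}$ by squares $S$ of side $r=r(S)$, at distance between $4r$ and $16r$ from its boundary. The concentric squares $3S$ have bounded overlap. Put
\[
E(S):=\{x:(R(x),R(x+w))\in S\}.
\]
Choose $\Theta\in C_c^2(2S)$ with $|D^j\Theta|\lesssim r^{1-j}$ for $j=0,1,2$, such that $\Theta(s,s')-s$ is constant on $\frac32S$. Let $g:=\Theta(R,R(\cdot+w))$.

On $E(3S)$, Taylor's formula and \eqref{pt} give $|Lg|\lesssim1/r$. By \eqref{pt} again, the jumps that move $R$ or $R(\cdot+w)$ by at least $r/4$ have rate $O(r^{-2})$ at every point. This has three consequences:
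\[
|Lg|\lesssim\frac1r\ \text{ off }E(3S),\qquad\int_{E(3S)^c}|Lg|\lesssim\frac{|E(2S)|}r,\qquad|L_0a-L_0g|\lesssim\frac1r\ \text{ on }E(S).
\]
The second uses the symmetry of $J$, and the third also uses the first bound in \eqref{pt}. Thus $\|L_0g\|_2^2\le\|Lg\|_2^2\lesssim|E(3S)|/r^2$, and so $\int_{E(S)}|L_0a|\lesssim|E(3S)|/r$. On $S$ we have $s|s'|/r\lesssim s+|s'|$. Therefore
\[
\int_{E(S)}a(x)\,b(x+w)\,|L_0a(x)|\,dx\lesssim\int_{E(3S)}c_R(x,x+w)\,dx .
\]
If $S$ meets $\{s+|s'|>12\eta\}$, then $s+|s'|>\eta$ on $3S$. Summing over these squares and integrating in $w$ gives $O(\mathcal C)$.
\end{proof}

The next lemma makes a function balanced by changing it on a set of small volume and small flux.

\begin{lemma}\label{surgery}
Let $v,G\in L^1$ with $|v|\le1$ and $|G|\le1$, and put $\mu:=|Lv-G|$. There is a balanced $R$ such that, with $E:=\{R\ne v\}$,
\begin{equation}\label{close}
|E|+\int_E\big(|LR|+|Lv|+T_R+T_v\big)+\int_{E^c}\nu*|R-v|\lesssim\|\mu\|_1 .
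\end{equation}
Consequently, $\|L(R-v)\|_1+\|L(R^+-v^+)\|_1+\iint|c_R-c_v|\,dJ\lesssim\|\mu\|_1$.
\end{lemma}

\begin{proof}
For any function $g$,
\begin{equation}\label{phi}
(1-L)\Phi(g)=c_1(1-L)g+c_2T_g ,
\end{equation}
where $(c_1,c_2)$ equals $(1,1)$, $(\frac32,\frac12)$ or $(2,1)$ according as $g>0$, $g=0$ or $g<0$. Also $|(1-L)v|\le2+\mu$. Define order preserving maps
\[
A_1g:=\Phi^{-1}\Big(\frac{\nu*\Phi(g)-5}{1+|\nu|}\Big),\qquad A_2g:=\Psi^{-1}\Big(\frac{\nu*\Psi(g)+5}{1+|\nu|}\Big),\qquad Ag:=A_1g\vee(v\wedge A_2g).
\]
By Jensen's inequality $A_1\le A_2$, and $A$ preserves the bound $|g|\le1$. Let $p:=2(1-L)^{-1}\mu$. By \eqref{phi} and its counterpart for $\Psi$, the integrable functions
\[
\overline g:=1\wedge\Phi^{-1}(\Phi(v)+p),\qquad\underline g:=(-1)\vee\Psi^{-1}(\Psi(v)-p)
\]
satisfy $A\overline g\le\overline g$ and $A\underline g\ge\underline g$. So $A^n\overline g$ decreases to an integrable fixed point $R$. It satisfies $(1-L)\Phi(R)\ge-5$ with equality on $E_+:=\{R>v\}$, and $(1-L)\Psi(R)\le5$ with equality on $\{R<v\}$. In particular, $R$ is balanced.

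If $w\in L^1$ and $\{w>0\}=E_+$, the symmetry of $J$ gives $\int_{E_+}(1-L)w\ge\int_{E_+^c}\nu*w^+$. Take $w=\Phi(R)-\Phi(v)$. By \eqref{phi}, $(1-L)w\le-1+2\mu-\frac12T_v$ on $E_+$. Hence
\[
|E_+|+\frac12\int_{E_+}T_v+\int_{E_+^c}\nu*(R-v)^+\le2\|\mu\|_1 .
\]
Next take $w=R-v$, which gives $-\int_{E_+}(1-L)R\le2|E_+|+\|\mu\|_1$. On $E_+$, \eqref{phi} shows that $-(1-L)R=|(1-L)R|\ge T_R/3$. The set $\{R<v\}$ is treated in the same way, and \eqref{close} follows.

For the last assertion, note that $|L(R-v)|$ and $|L(R^+-v^+)|$ are at most $\nu*|R-v|$ on $E^c$. Also, $c_g$ is the sum of $|g(y)|\1_{\{g(x)g(y)\le0\}}$, which is $1$-Lipschitz in $g(y)$, and its transpose.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Replacing $\nu$ by $\nu/q$, we may assume $q=1$. We may also assume $\eps>0$. Put $m:=\eps+\|G\|_1$, and make the following choices in order.
\begin{itemize}
\item $G'\in C_c^\infty$ with $|G'|\le1$ and $\int|G'-G\1_{\{v>0\}}|\,(1+\|\nabla v\|^2)\le\eps$.
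\item A restriction $\nu_0$ of $\nu$ to the complement of a ball about $0$, with $\sE_{\nu-\nu_0}(G')+\sE_{\nu-\nu_0}(v)\le\eps$.
\item $\eta\in(0,1]$ with $\eta(1+|\nu_0|)m\le\eps$.
\item A restriction $\nu_1\ge\nu_0$ of the same kind, with $\sE_{\nu-\nu_1}(v)\le\eps\eta$.
\end{itemize}
Let $p_t$ be the law at time $t$ of the symmetric pure jump process with L\'evy measure $\nu-\nu_1$. Put $\wt\nu:=\nu_1+p_t/t$, with generator $\wt L$. Since $v\in\sD$, we can fix $t$ so small that $\|\wt Lv-Lv\|_1\le\eps$. Comparing symbols shows that the energy for $p_t/t$ is at most $\sE_{\nu-\nu_1}$.

Apply Lemma \ref{surgery} with $\wt\nu$ to obtain $R$, and then apply Lemma \ref{boch} with $\wt\nu$, $\nu_0$ and $\eta$. We have $\|\wt LR\|_1\lesssim m$ and $\|F-G'\|_1\lesssim\eps$. Since
\[
c_R\1_{\{c_R>\eta\}}\le2|c_R-c_v|+c_v\1_{\{c_v>\eta/2\}},
\]
we also have $\mathcal C'\lesssim\eps+\|T_v\|_1+\eta^{-1}\sE_{\nu-\nu_1}(v)\lesssim\eps$. Lemma \ref{boch} and the Cauchy--Schwarz inequality give $\int G'K\ge-C\sqrt{\eps m}$. Moreover,
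\[
\Big|\int G'(\wt L-L_0)(a^2)\Big|\le\sE_{\nu-\nu_0}(G')^{1/2}\,\sE_{\wt\nu}(a^2)^{1/2}\lesssim\sqrt{\eps m}.
\]
Hence
\[
\int G'\big(\|\nabla a\|_0^2+2\|\nabla a\|_{\wt\nu}^2+4a\wt La\big)\ge-C\sqrt{\eps m}.
\]
Now $\sE_{\wt\nu}(a-v^+)\le\|\wt L(a-v^+)\|_1\lesssim\eps$. So both $\|\nabla a\|_0^2$ and $\|\nabla a\|^2_{\wt\nu}$ are within $O(\sqrt{\eps m})$ of $\|\nabla v^+\|^2$ in $L^1$. Next, $a\wt La=a\wt LR+a\,\wt\nu*b$, and the last term has norm $\lesssim\eta m+\mathcal C\lesssim\eps$. So $\|a\wt La-v^+G\|_1\lesssim\eps$. Finally, $0\le\int_{\{v>0\}}(\|\nabla v\|^2-\|\nabla v^+\|^2)\lesssim\|T_v\|_1$. Replacing $G'$ by $G\1_{\{v>0\}}$ finishes the proof.
\end{proof}

\subsection{\bf Blow-up at the zero set}
Fix a compactly supported $u\in\sD_b$. Our goal is to show that $\ell(u)=0$.

Let $f:=(1-L)u$. For $c\ge1$, apply Lemma \ref{calc}(iii) to $(f^\pm-c)^+$, and call the resulting functions $w_\pm$. Put
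\[
H:=u-w_++w_-,\qquad\bar w:=w_++w_-,\qquad W:=\{\bar w>0\},\qquad\lambda:=c\,\big(c^{-1}+\|(|f|-c)^+\|_1\big)^{-1/2}.
\]
Below, $o(\cdot)$ and $O(\cdot)$ refer to $c\to\infty$. Implicit constants may depend on $u$ and on the fixed parameters $A,\gamma,\chi,\psi$ introduced later, but not on $c$ or $r$. We have $|(1-L)H|\le2c$ and $H=u$ off $W$. The lemma gives
\begin{equation}\label{CZ}
\lambda|W|=o(1),\qquad\|Lw_\pm\|_1=o(1),\qquad\|(1-L)H\|_2^2=o(\lambda).
\end{equation}
By Lemma \ref{flux}, $\int_{W^c}\nu*\bar w\le\|T_{\bar w}\|_1=o(1)$.

Let $V(x)\in L^2(\nu)$ be the function $z\mapsto\nabla_zH(x)$, and define
\[
k(x):=\operatorname{dist}_{L^2(\nu)}\big(V(x),\{g:\|g\|_{L^1(\nu)}\le\lambda\}\big),\qquad\delta:=k^2/\lambda,\qquad\Lambda_A:=\{\delta>0,\ |H|\le A\delta\}.
\]
One should think of $k$ as the slope of $H$, and of $\Lambda_A$ as a layer around the zero set. The variation of $V$ is measured by
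\[
M(x)^2:=\int\|V(x+z)-V(x)\|^2_{L^2(\nu)}\,\nu(dz),\qquad D(x,y):=1\wedge\frac{\|V(y)-V(x)\|_{L^2(\nu)}}{k(x)\vee k(y)},
\]
with $D:=0$ if $k(x)=k(y)=0$. Note that $|\Delta k|\le\|\Delta V\|_{L^2(\nu)}$ and $\int\delta<\infty$. By Plancherel's theorem, $\|M\|_2^2=4\|LH\|_2^2=o(\lambda)$. Put $\bar T(x):=\int c_u(x,x+z)\,\nu(dz)$, an integrable function that does not depend on $c$. Since $T_H\le\bar T+\nu*\bar w$ off $W$, any sets $E$ with $\lambda|E|=O(1)$ satisfy
\begin{equation}\label{small}
\int_E\big(M+|LH|+|Lu|+\bar T\big)+\int_{E\setminus W}T_H=o(1).
\end{equation}

The definition of $k$ gives
\begin{equation}\label{dual}
\int|V||g|\,d\nu\le\lambda\|g\|_\infty+k\|g\|_{L^2(\nu)}.
\end{equation}
Take $g=1\wedge(|V|/\delta)$ to get $N_\delta H\le\lambda+\sqrt{\lambda N_\delta H}$ on $\{\delta>0\}$. Conversely, if $\int_{\{|V|>\delta\}}|V|\,d\nu\le\lambda$, then $k^2\le\int_{\{|V|\le\delta\}}V^2d\nu$. Together with the Cauchy--Schwarz inequality, this shows that on $\{\delta>0\}$
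\begin{equation}\label{Nd}
\lambda\le N_\delta H\le3\lambda,\qquad\int_{\{|V|\le A\delta\}}|V|\,D(x,x+z)\,\nu(dz)\lesssim M(x).
\end{equation}

\begin{lemma}\label{layer}
Let $A\ge1$, and put $I:=\int\big((|V|^3/\delta^2)\wedge|V|\big)d\nu$ on $\{\delta>0\}$. Then:
\begin{enumerate}
\item[(i)] $\lambda|\Lambda_A|=O(1)$ and $\int_{\{\delta>0,\,\bar w\le\delta\}}N_\delta w_\pm=o(1)$;
\item[(ii)] $\ell(u)\lesssim\lambda|\Lambda_1|+o(1)$;
\item[(iii)] $\int_{\Lambda_A}I=o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix a non-zero $\psi\in C_c^\infty(1,2)$ and put $\psi_r:=\psi(\delta/r)$. Then $|\Delta\psi_r|\lesssim|\Delta k|/\sqrt{\lambda r}$, so $r\sE(\psi_r)\lesssim\lambda^{-1}\int_{\{r<\delta<2r\}}M^2$. Let $0\le w\in\sD_b$ and $g:=e^{-w/r}$. We have $\Delta g\,\Delta(\psi_r^2g)=(\Delta(\psi_rg))^2-g(x)g(y)(\Delta\psi_r)^2$, and hence $\int\psi_r^2g\,Lg\le\sE(\psi_r)$. Since $e^{-s}-1+s\gtrsim s^2\wedge|s|$, the chain rule gives
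\[
\int\psi_r^2e^{-2w/r}N_rw\lesssim r\sE(\psi_r)+\int\psi_r^2|Lw|.
\]
Integrating against $dr/r$, we obtain
\[
\int_{\{\delta>0\}}e^{-4w/\delta}N_\delta w\lesssim\lambda^{-1}\|M\|_2^2+\|Lw\|_1 .
\]
By mollification and Fatou's lemma, this holds for every $0\le w\in L^1$ such that $Lw$ is a finite measure. Apply it to $w_\pm$ and to $H^\pm$, and use \eqref{CZ}, \eqref{kato} and \eqref{Nd}.

For the other two parts we use test functions $\varphi(x)=\varphi_x(H(x))$, where $\varphi_x(s):=p(x)\Theta(s/\delta(x))$. Here $\Theta$ is Lipschitz, $\Theta'$ has compact support, $p$ is bounded, and $|\Delta p|\lesssim D$. Then $|\varphi_y(s)-\varphi_x(s)|\lesssim D(x,y)$ for all $s$. So \eqref{dual} and \eqref{Nd} give
\begin{equation}\label{edge}
\int|\nabla_zH||\nabla_z\varphi|\,\nu(dz)\lesssim\lambda+M\quad\text{a.e.}
\end{equation}
Each of our $\varphi$ vanishes off a set of finite measure. Since $H$ is in the $L^2$ domain of $L$, we have
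\begin{equation}\label{green}
-\int\varphi\,LH=\lim_{\eps\to0}\iint_{\{H(x)<H(y),\ |x-y|>\eps\}}\Delta H\,\Delta\varphi\,dJ .
\end{equation}

(ii) Take $p=1$ and $\Theta(s)=s^+\wedge1$, with $\varphi_x(s):=\1_{\{s>0\}}$ where $\delta(x)=0$. Then $\varphi=\1_{\{u>0\}}$ and $H=u$ off $W\cup\Lambda_1$. So the left side of \eqref{green} tends to $-\int_{\{u>0\}}Lu$. By \eqref{edge}, the right side is at most the right side of \eqref{GG} plus $C\int_{W\cup\Lambda_1}(\lambda+M)$. Now use \eqref{CZ} and \eqref{small}.

(iii) Fix $\gamma\in(0,1)$. Put $p:=\lambda^{-1}\int(V-\gamma\delta)^+d\nu$ on $\{\delta>0\}$, and $p:=0$ elsewhere. By \eqref{Nd}, $p\lesssim1$ and $\nu(|V|>\gamma\delta)\lesssim\lambda/\delta$. If $D(x,y)<1/2$, then $k(x)$ and $k(y)$ are within a factor $2$ of each other, and
\[
\lambda|\Delta p|\lesssim\|\Delta V\|_{L^2(\nu)}\sqrt{\lambda/\delta}+|\Delta\delta|\,\lambda/\delta\lesssim\lambda D.
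\]
So $|\Delta p|\lesssim D$ on all edges. On $\Lambda^0:=\{-\gamma\delta<H\le0\}$ we have $\lambda p\le T_H$. Hence $\lambda\int_{\Lambda^0}p=o(1)$, by \eqref{CZ} and \eqref{small}.

Let $\Theta$ vanish off $(-\gamma,A+1)$, equal $1$ at $0$, and be affine on $[-\gamma,0]$ and on $[0,A+1]$. We bound the right side of \eqref{green} from above, distinguishing three kinds of edges.

\emph{Edges with $H(x)\le0<H(y)$.} Those with an end in $W$ contribute $o(1)$, by \eqref{edge}. The others contribute at most $C\int_{\Lambda_{A+1}}\bar T=o(1)$.

\emph{Edges with $H(x)<H(y)\le0$.} A positive contribution requires $y\in\Lambda^0$. Write
\[
\Delta\varphi=\big[\varphi_y(H(y))-\varphi_y(H(x))\big]+(\varphi_y-\varphi_x)(H(x)).
\]
The second term is positive only if $\Delta H\le\delta(y)$. By \eqref{Nd}, the total is at most $C\int_{\Lambda^0}(\lambda p+M)=o(1)$.

\emph{Edges with $0<H(x)<H(y)$.} Write
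\[
\Delta\varphi=\big[\varphi_x(H(y))-\varphi_x(H(x))\big]+(\varphi_y-\varphi_x)(H(y)).
\]
The second term is positive only if $H(y)\le(A+1)\delta(y)$. It therefore contributes at most $C\int_{\Lambda_{A+1}}M=o(1)$. The first term is never positive. It is at most $-\gamma p(x)/(A+1)$ if $x\in\Lambda_A$ and $\Delta H>\gamma\delta(x)$.

The left side of \eqref{green} is $o(1)$ by \eqref{small}. Hence $\lambda\int_{\Lambda_A\cap\{H>0\}}p^2=o(1)$, and by (i) the same holds with $p$ in place of $p^2$. The argument applies equally to $-u$.

Call an edge \emph{long} if $x\in\Lambda_A$ and $|\Delta H|>\gamma\delta(x)$. Call it \emph{outward} if $H(x)\Delta H>0$. We have shown, for all $A$ and $\gamma$, that the integral of $|\Delta H|$ over long outward edges is $o(1)$. We claim that the same is true for all long edges.

Long edges with $x\in W$ contribute $O(\lambda|W|)$. For the other long edges that are not outward and have $|H(y)|>A\delta(x)$, we have $H(x)H(y)\le0$. They contribute at most $2\int_{\Lambda_A\setminus W}T_H=o(1)$. On the remaining non-outward long edges, $|\Delta H|\le2A\delta(x)$. Those with $D\ge1/2$ contribute $O(\int_{\Lambda_A}M)$, by \eqref{Nd}. If $D<1/2$, then the reversed edge is also long, with parameters $4A$ and $\gamma/4$. In that case either the reversed edge is outward, or $y\in W$, or $|\Delta H|=c_u(x,y)$. Each of these contributes $o(1)$, which proves the claim.

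By \eqref{Nd}, the jumps with $|V|\le\gamma\delta$ contribute at most $3\gamma\lambda$ to $I$. So $\int_{\Lambda_A}I\le3\gamma\lambda|\Lambda_A|+o(1)$. Since $\gamma$ is arbitrary, (iii) follows.
\end{proof}

Part (iii) says that $L$ acts on functions of $H$ in the layer as a diffusion would. We need this in the following form:
\begin{equation}\label{var}
\Big|\int(V^2\wedge\delta^2)\,d\nu-\lambda\delta\Big|\lesssim\delta\sqrt{\lambda I}\quad\text{on }\{\delta>0\}.
\end{equation}
If $I\ge\lambda$, this follows from \eqref{Nd}. If $I<\lambda$, then $\|V-[V]_\delta\|_{L^1(\nu)}\le\lambda$, so the integral is at least $k^2=\lambda\delta$. For the upper bound, put $\gamma:=\sqrt{I/\lambda}$ and $g:=V\1_{\{|V|\le\gamma\delta\}}$. By \eqref{dual}, $\|g\|_{L^2(\nu)}\le(1+\gamma)k$. The set $\{|V|>\gamma\delta\}$ contributes at most $\delta I/\gamma$. This proves \eqref{var}.

\begin{proposition}\label{zero}
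$\ell(u)=0$.
\end{proposition}

\begin{proof}
Fix $A\ge1$, a smooth $\chi$ supported in $[-A,A]$ with $|\chi|\le1$, and $\psi\in C_c^\infty(1,2)$ with $0\le\psi\le1$. Write $\Lambda:=\Lambda_{A+2}$. On $\{\delta>0\}$, collect all errors in the function
\[
\mathsf e:=\lambda^{-1}M^2+(N_\delta w_++N_\delta w_-)\1_{\{\bar w\le\delta\}}+\big(\sqrt{\lambda I}+|Lu|+\bar T+\lambda\1_W\big)\1_\Lambda .
\]
By Lemma \ref{layer} and \eqref{small}, $\int\mathsf e=o(1)$. For $r>0$, put
\[
O_r:=\{r<\delta<2r\},\qquad e_r:=\int_{O_r}\mathsf e,\qquad m_r:=\lambda|\Lambda\cap O_r|,\qquad\eps_r:=e_r+\sqrt{e_rm_r}.
\]
Then $\int_0^\infty m_r\,dr/r=O(1)$ and $\int_0^\infty\eps_r\,dr/r=o(1)$. The proof has four steps.

\smallskip
(i) \emph{Cutoff functions.} Fix $r$. Let $\rho_0:=\psi(\delta/r)(1-\bar w/r)^+$ and $Z:=\{\rho_0>0\}\subset O_r\cap\{\bar w<r\}$. Only edges with an end in $Z$ contribute to $\sE(\rho_0)$, so $r\sE(\rho_0)\lesssim e_r$. Let $\rho$ minimize
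\[
r\sE(\rho)+\lambda\|\rho-\rho_0\|_2^2
\]
among the $L^2$ functions of finite energy that vanish a.e.\ off $Z$. By truncation $0\le\rho\le1$, and comparison with $\rho_0$ gives
\begin{equation}\label{rho}
r\sE(\rho)+\lambda\|\rho-\rho_0\|_2^2\lesssim e_r,\qquad\lambda\int_{\Lambda\cap O_r}|\rho-\psi(\delta/r)|\lesssim\eps_r .
\end{equation}
The variations $\rho\varphi$ with $\varphi\in C_c^\infty$ are admissible, and $\sE(\rho^2,\varphi)=2\sE(\rho,\rho\varphi)-\int\varphi\|\nabla\rho\|^2$. Hence $\rho^2\in\sD_b$ and
\[
L(\rho^2)=2(\lambda/r)\rho(\rho-\rho_0)+\|\nabla\rho\|^2 .
\]

(ii) \emph{Approximate solutions.} Put
\[
g:=\chi(u/r),\qquad v:=\rho^2g\in\sD_b,\qquad G:=\frac{\lambda\delta}{2r^2}\,\psi(\delta/r)^2\chi''(H/r).
\]
On $Z$ we have $|u-H|<r$. So $|u|>(A+1)r$ on $Z\setminus\Lambda$, and $v$ vanishes off $Z\cap\Lambda$. Also $|G|\lesssim\lambda/r$ and $r\|G\|_1\lesssim m_r$.

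Suppose that $F(s)=\beta s^2+O(|s|^3)$ near $0$ and $|F'(s)|\lesssim|s|\wedge1$. Then
\begin{equation}\label{diff}
\int_{Z\cap\Lambda}\Big|\,r\int F(\nabla_zu/r)\,\nu(dz)-\frac{\beta\lambda\delta}{r}\Big|\,dx\lesssim\eps_r ,
\end{equation}
and $F$ and $\beta$ may depend on $x$, as long as the bounds are uniform. Indeed,
\[
|F(s+t)-F(s)|\lesssim|t|(|s|\wedge1)+t^2\wedge|t|.
\]
So replacing $u$ by $H$ changes the integrand by $O(\mathsf e+\sqrt{\lambda\mathsf e})$. Replacing $F(V/r)$ by $\beta(V^2\wedge\delta^2)/r^2$ then changes it by $O(I)$, and \eqref{var} completes the estimate.

We claim that
\begin{equation}\label{LvG}
r\|Lv-G\|_1\lesssim\eps_r .
\end{equation}
By Lemma \ref{calc}(i), $Lv=\rho^2Lg+gL(\rho^2)+\int\nabla_zg\,\nabla_z(\rho^2)\,\nu(dz)$. Off $Z$ this is $O(\|\nabla\rho\|^2)$. On $Z\setminus\Lambda$ it equals $\nu*v$, and by symmetry
\[
\int_{Z\setminus\Lambda}\nu*|v|\le\int_{Z\cap\Lambda}\nu(|\nabla_zu|\ge r)\,dx\lesssim\eps_r/r.
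\]
Here we used \eqref{diff} with $F_0(s):=|s|^3/(1+|s|^3)$ and $\beta=0$. On $Z\cap\Lambda$, apply \eqref{diff} to the Taylor remainder of $\chi$ at $u(x)/r$, and to the square of the increment of $\chi$. As $u=H$ off $W$, we get
\begin{equation}\label{gg}
\int_{Z\cap\Lambda}\Big(\Big|rLg-\frac{\lambda\delta}{2r}\chi''(H/r)\Big|+\Big|r\|\nabla g\|^2-\frac{\lambda\delta}{r}\chi'(H/r)^2\Big|\Big)dx\lesssim\eps_r .
\end{equation}
Now \eqref{rho}, \eqref{gg} and the Cauchy--Schwarz inequality give \eqref{LvG}.

\smallskip
(iii) \emph{The distribution of levels.} Let $\pi_c$ be the image of $\lambda\1_{\{\delta>0\}}dx$ under $H/\delta$. By Lemma \ref{layer}(i), along a sequence $c\to\infty$ the measures $\pi_c$ converge vaguely to a Radon measure $\pi$ on $\R$. Since $\int Lv=0$, \eqref{LvG} gives $|r\int G|\lesssim\eps_r$. Integrate against $dr/r$, substitute $t=\delta/r$ and pass to the limit:
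\[
\int_1^2\psi(t)^2\int\chi''(ts)\,\pi(ds)\,dt=0 .
\]
As $\psi$, $A$ and $\chi$ are arbitrary, $\pi''=0$ in the sense of distributions. Since $\pi\ge0$ on the whole line, $\pi=\kappa\,ds$ for a constant $\kappa\ge0$.

\smallskip
(iv) \emph{The constant $\kappa$ is zero.} Take $\chi(s):=\zeta(s/A)\tanh s$. Here $0\le\zeta\le1$ is a fixed smooth even function, equal to $1$ on $[-\frac12,\frac12]$ and positive exactly on $(-1,1)$. Put
\[
\Xi:=\1_{(0,\infty)}\,\chi''\,(3\chi'^2+2\chi\chi'').
\]
As $A\to\infty$,
\[
\int\Xi=-1+2\int_0^\infty\chi\chi''^2\,ds\ \longrightarrow\ -1+8\int_0^1t^3(1-t^2)\,dt=-\tfrac13 .
\]
Fix $A$ so that $\int\Xi<0$, and fix $\psi\not\equiv0$.

Suppose that $v(x)\ne0$ and $v(x)v(y)\le0$. Then $x\in Z\cap\Lambda$, and one of the following holds:
\begin{itemize}
\item $u(x)u(y)\le0$, and then $|v(x)|\lesssim c_u(x,y)/r$;
\item $|u(y)|\ge Ar$, and then $|v(x)|\lesssim F_0(\Delta u/r)$;
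\item $\rho(y)=0$, and then $|v(x)|\le(\Delta\rho)^2$.
\end{itemize}
Therefore $r\|T_v\|_1\lesssim\eps_r$. By \eqref{LvG} and Proposition \ref{key}, with $q=C\lambda/r$,
\[
\frac{r^2}{\lambda}\int_{\{v>0\}}G\,\big(3\|\nabla v\|^2+4vG\big)\ge-C\sqrt{\eps_r(\eps_r+m_r)} .
\]
Since $\Delta v=\rho(x)^2\Delta g+g(y)\Delta(\rho^2)$, \eqref{rho} and \eqref{gg} show that the left side equals
\[
\frac\lambda2\int\psi(\delta/r)^6\,(\delta/r)^2\,\Xi(H/r)\,dx+O(\eps_r).
\]
Integrate against $dr/r$ and pass to the limit. The function $\Xi$ is bounded, has compact support and is continuous except at $0$, while $\pi$ has no atoms. We obtain
\[
\frac\kappa2\int_1^2\psi(t)^6\,dt\int\Xi\ge0 .
\]
So $\kappa=0$. Hence $\lambda|\Lambda_1|=\pi_c([-1,1])\to0$ along the sequence. Lemma \ref{layer}(ii) gives $\ell(u)\le0$, and $\ell(u)\ge0$ by Lemma \ref{flux}.
\end{proof}

\subsection{\bf Poisson representation and boundary Harnack principle}

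\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{zero} and Lemma \ref{calc}(ii) give (a)$\Rightarrow$(d). Proposition \ref{db} gives (d)$\Rightarrow$(b).

Assume (b), and let $h$ be bounded and harmonic in $D$. The variable $Y:=\limsup_nh(X_{\tau_n})$ is invariant, and $h(x)=\bE_xY$ by martingale convergence. If the exit is by a jump, then $\tau_n=\tau$ for large $n$, and so $Y=h(X_\tau)$. Thus (b) gives (c).

Assume (c), and suppose that $e\cdot\Sigma e>0$ for a unit vector $e$. Let $\Pi:=e^\perp$ and $D:=\{0<|e\cdot x|<1\}$. Let $E_\pm$ be the event that $\Omega_c$ occurs, $X_\tau\in\Pi$, and $\pm e\cdot X_t>0$ for all $t<\tau$ close to $\tau$.

A real L\'evy process with a Gaussian part creeps: with positive probability, its first passage below a given lower level is continuous; see \cite{M1} or \cite[Section VI.4]{Be}. By the Markov property at a rational time shortly before this passage, $\bP_{\1_D}(E_+)>0$. The laws of $X_\tau$ under $\1_{E_\pm}\bP_{\1_D}$ are invariant under translations of $\Pi$, and are exchanged by $x\mapsto-x$. So both are the same positive multiple of Lebesgue measure on $\Pi$ (of the point mass at $0$ if $d=1$).

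On the other hand, $Y:=\1_{E_+}-\1_{E_-}$ is invariant, and $h(x):=\1_D(x)\bE_xY$ is harmonic in $D$. By (c) and Lemma \ref{iso} with $\beta=0$, we have $Y=g(X_\tau)$ a.s.\ on $\Omega_c$. So the two laws are mutually singular, a contradiction. This proves (c)$\Rightarrow$(a).

Finally, suppose that each $X_t$ has a density. For every $x\in D$, the Markov property shows that the identity in (b) holds $\bP_x$-a.s.\ on $\Omega_c\cap\{t<\tau\}$. Let $t\to0$. Then (c) also holds at every $x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ratio}]
Let $f:=f_1+f_2$ and $\varrho:=G_Df_1/G_Df$, with $0/0:=0$. Let $\mathcal H_s$ be generated by $X_{\tau-r}$, $0\le r\le s$, with a cemetery value for $r>\tau$. Let $F$ be a bounded functional of the path up to $\tau$, and let $\varphi$ be bounded. The Markov property and symmetry give
\begin{align*}
\int_0^\infty\varphi(s)\,\bE_{f_1}[F\circ\theta_{\tau-s};\tau>s]\,ds&=\int_DG_Df_1(x)\,\bE_x[\varphi(\tau)F]\,dx\\
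&=\int_0^\infty\varphi(s)\,\bE_f[\varrho(X_{\tau-s})\,F\circ\theta_{\tau-s};\tau>s]\,ds .
\end{align*}
Letting $F$ run through a countable determining class, we find that for a.e.\ $s$,
\[
\varrho(X_{\tau-s})=\bE_f\big[(f_1/f)(X_0)\,\big|\,\mathcal H_s\big]\quad\text{on }\{\tau>s\}.
\]
For all but countably many $s$, this martingale agrees a.s.\ with its right continuous regularization. By Fubini's theorem,
\[
\operatorname*{ess\,lim}_{t\uparrow\tau}\varrho(X_t)=\bE_f\big[(f_1/f)(X_0)\,\big|\,\mathcal H_{0+}\big]\qquad\bP_f\text{-a.s.}
\]
The essential upper limit of $\varrho(X_t)$ is invariant, so on $\Omega_c$ it equals $g(X_\tau)$ for some $g$. Both $\Omega_c$ and $X_\tau$ are $\mathcal H_{0+}$-measurable, and therefore $g=d\omega^D_{f_1}/d\omega^D_f$. The corollary follows by passing to $\varrho/(1-\varrho)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{twophase}]
Let $D:=D_1\cup D_2$. Let $Y$ be the indicator of the event that $X_t\in D_1$ for all $t<\tau_D$ close to $\tau_D$. Since $\partial D_i\cap D=\emptyset$, a path that leaves $D_i$ continuously leaves $D$ at the same time. So the function $g$ in (b) equals $1$ a.e.\ for $\omega^{D_1}_{f_1}$, and $0$ a.e.\ for $\omega^{D_2}_{f_2}$.
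\end{proof}

\section{\bf Examples}\label{S4}

Continuous exit is common for irregular sets. If $D^c$ is a Lebesgue null set, then by the L\'evy system formula every exit from $D$ is continuous, for a.e.\ starting point. The processes below have transition densities, so Theorem \ref{main} applies at every starting point. None of them satisfies {\bf (Jc)}.

\begin{example}[Stable processes with singular spectral measure]
Let $X$ be any genuinely $d$-dimensional symmetric $\alpha$-stable process, $0<\alpha<2$, $d\ge2$, whose spectral measure is singular. An example is the process with generator $-\sum_i(-\partial_i^2)^{\alpha/2}$. For this process the Harnack inequality fails \cite{BC}, and for $\alpha>1$ hyperplanes are hit continuously. Nevertheless, every bounded harmonic function on every bounded open set has the representation \eqref{poisson}.
\end{example}

\begin{example}[Truncated stable processes]
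For $\nu(dz)=|z|^{-d-\alpha}\1_{\{|z|\le1\}}dz$, the BHP fails on some domains \cite{KS}; see \cite[Section 1]{CC}. Its almost everywhere form, Corollary \ref{ratio}, holds on all bounded open sets.
\end{example}

\begin{example}[Locally Brownian jump processes]
Let $X$ have independent coordinates, each with L\'evy density $|z|^{-3}(\log(2/|z|))^{-2}\1_{\{|z|<1\}}$. The symbol of each coordinate is asymptotic to a constant multiple of $\xi^2/\log|\xi|$. So the small-time scaling limit of $X$ is Brownian motion, which distinguishes the two sides of a hyperplane. By Corollary \ref{twophase}, no interface has two such sides for $X$, however it is adapted to the jumps. Adding a Gaussian part of any size, in a single direction, destroys the Poisson representation on some open set.
\end{example}

\end{document}
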